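\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\LL}{\mathcal L}
\newcommand{\HH}{\mathcal H}
\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathcal P}
\newcommand{\FF}{\mathcal F}
\newcommand{\BB}{\mathcal B}
\newcommand{\CC}{\mathcal C}
\newcommand{\bi}{\mathbf i}
\newcommand{\bj}{\mathbf j}
\newcommand{\tM}{\widetilde M}
\newcommand{\tT}{\widetilde T}
\newcommand{\ress}{r_{\mathrm{ess}}}
\newcommand{\iso}{\mathrm{iso}}
\newcommand{\ct}{\mathrm{cot}}
\newcommand{\lin}{\mathrm{lin}}
\newcommand{\foc}{\mathrm{foc}}
\newcommand{\Erg}{\operatorname{Erg}}

\begin{document}

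\title[The essential spectral radius of piecewise expanding maps]{The exact essential spectral radius of piecewise expanding maps on Sobolev spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the essential spectral radius of the transfer operator of a piecewise expanding map in dimension $d\ge1$, with a piecewise $\alpha$-H\"older complex weight, on the Sobolev spaces $\HH^t_p$, for all $1<p<\infty$ and $0<t<\min\{1/p,\alpha\}$. Nothing is assumed about the complexity of the map. If $p\le 2$ and the complexity is subexponential, the radius is given by a pressure on the cotangent bundle, for which we prove a variational principle. This pressure formula can fail if either condition is dropped. In general we obtain two-sided bounds with optimal exponents, which improve the bound of Baladi and Castorrini.
\end{abstract}

\maketitle

\section{Introduction}

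\subsection{Transfer Operators and Their Essential Spectrum}
A map $T:M\to M$ and a weight $g:M\to\mathbb C$ define the transfer operator
\[
\LL_g\varphi(x)=\sum_{Ty=x}g(y)\varphi(y).
\]
When $\LL_g$ is bounded on a Banach space, its spectrum outside the disc of radius $\ress$, the essential spectral radius, is made of isolated eigenvalues of finite multiplicity. The number $\ress$ is thus the precision up to which eigenvalues describe the iterates $\LL_g^n$. For piecewise expanding maps the space must allow discontinuities, and the Sobolev spaces $\HH^t_p$ with $t<1/p$ are a standard choice.

\subsection{Known Upper and Lower Bounds}
For smooth expanding maps and H\"older spaces, Ruelle \cite{Ru1} bounded $\ress$, and Gundlach and Latushkin \cite{GL} computed it. For interval maps and functions of bounded variation, see \cite{Kel,BK}. In higher dimension, examples of Tsujii \cite{Ts1} and Buzzi \cite{Buz} show that cutting can defeat expansion, and the results of \cite{Sau,Cow,Liv} limit the number of cylinders meeting at a point. The growth rate $D^b$ of this number is called the complexity at the beginning. Thomine \cite{Tho}, following \cite{BG}, bounded $\ress$ on $\HH^t_p$ for general weights. Baladi and Castorrini \cite[Thm~2.10]{BC} then proved
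\begin{equation}\label{BCbound}
\ress(\LL_g|_{\HH^t_p})\le e^{D^b/p}R_*,\qquad
R_*=\exp\Bigl(\frac1qP^*_{\mathrm{top}}(\{q\log f_n\})\Bigr),
\end{equation}
where $q=p/(p-1)$ and $f_n=|g^{(n)}|\,|\det DT^n|^{1/p}\|(DT^n)^{-1}\|^t$.

The lower bounds of \cite{BCJ,BCC,BS} concern interval maps, or surface maps and norms stronger than $L_\infty$ or $BV$. They do not decide whether \eqref{BCbound} is sharp. The other work closest to ours is that of Tsujii \cite{Ts2}. For smooth covering maps, $g=|\det DT|^{-1}$ and $p=2$, he bounds $\ress$ from above by a sum over the preimages of a covector. Our rate $R_\ct$ is the $L_p$ version of his quantity.

\subsection{Outline of the Results}
Theorem~\ref{main} states that, for every map, weight and pair $(t,p)$ covered by \eqref{BCbound},
\[
\ress(\LL_g|_{\HH^t_p})=\max\{R_\lin,R_\foc\}.
\]
The rate $R_\lin$ depends only on the weights and the derivatives along backward orbits. The rate $R_\foc$ measures how fast the dynamics can concentrate weighted volume near a hypersurface.

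The theorem also compares these rates with an explicit rate $R_\ct\le R_*$. For $p\le2$ it gives
\[
R_\ct\le\ress(\LL_g|_{\HH^t_p})\le e^{tD^b}R_\ct ,
\]
which is an equality in the generic case \cite{Cow} where $D^b=0$. For every $p$ it lowers the coefficient $1/p$ in \eqref{BCbound} to $t$. Theorem~\ref{var} is an unconditional variational principle for $R_\ct$, in which folding entropy takes the place of Kolmogorov entropy.

Proposition~\ref{opt} marks the limits of these statements. The coefficient $t$ is optimal. Even when $D^b=0$, the bound \eqref{BCbound} can exceed $\ress$ by an arbitrarily large factor. For $p>2$ the equality $\ress=R_\ct$ is false in general, even when $D^b=0$, because $\ress$ then depends on the arithmetic of the expanding directions. We do not express $R_\foc$, or $R_\lin$ for $p>2$, as a pressure.

\subsection{Outline of the Paper}
Section~\ref{sec:set} contains the definitions and statements. Theorem~\ref{main} is proved in Section~\ref{sec:main}. The main steps are a Lasota--Yorke inequality with a noncompact remainder (Proposition~\ref{LY}) and a bound on this remainder along all iterates (Proposition~\ref{hardy}). Theorem~\ref{var} is proved in Section~\ref{sec:var}, and the examples are built in Section~\ref{sec:ex}.

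\section{Setting, Definitions, and Precise Statement of Results}\label{sec:set}

\subsection{Piecewise Expanding Maps}
Let $M$ be a compact subset of a closed connected Riemannian manifold $\tM$ of dimension $d$. We write $|E|$ for the volume of $E$ and $\mathcal T_x$ for the tangent space at $x$. A \emph{wall} is a nonempty finite union $\Gamma$ of compact sets, called its pieces, each contained in an embedded $C^1$ hypersurface. We set $\delta_\Gamma=d(\cdot,\Gamma)$ and $\Gamma_\epsilon=\{\delta_\Gamma<\epsilon\}$.

\begin{definition}
A map $T:M\to M$ is \emph{piecewise expanding} if there is a finite family $\OO=\{O_i\}_{i\in I}$ of disjoint nonempty subsets of $M$, open in $\tM$, with the following properties. They cover almost all of $M$, and $\partial\OO=\bigcup_i\partial O_i$ is a wall. Each $T|_{O_i}$ extends to a $C^1$ diffeomorphism $\tT_i$ from a neighbourhood of $\overline{O_i}$ onto an open subset of $\tM$, with $\sup\|(D\tT_i)^{-1}\|<1$.
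\end{definition}

This class contains those of \cite{Tho,BC}. We fix such a map, a weight $g:M\to\mathbb C$ which is $\alpha$-H\"older on each $O_i$, with $0<\alpha\le1$, and exponents
\[
1<p<\infty,\qquad q=p/(p-1),\qquad 0<t<\min\{1/p,\alpha\}.
\]
The space $\HH^t_p$ consists of the elements of the Bessel potential space $H^t_p(\tM)$ which vanish off $M$.

For $\bi=(i_0,\dots,i_{n-1})\in I^n$, the $n$-cylinder $O_\bi=\bigcap_{k<n}T^{-k}O_{i_k}$ is open, and $\tT^n_\bi=\tT_{i_{n-1}}\circ\dots\circ\tT_{i_0}$ is a diffeomorphism near its closure. Empty cylinders are ignored. We put $g^{(n)}=\prod_{k<n}g\circ T^k$ and
\[
D^b_n=\max_z\#\{\bi\in I^n\mid z\in\overline{O_\bi}\},\qquad D^b=\lim_{n\to\infty}\frac1n\log D^b_n .
\]

\subsection{Growth Rates}
Let $\PP_n(x)$ be the set of points $y$ which lie in an $n$-cylinder and satisfy $T^ny=x$. For $y\in\PP_n(x)$ and a covector $\xi\in\mathcal T_x^*\setminus\{0\}$, put $A_y=D_yT^n$, $\nu_n(y)=\|A_y^{-1}\|$, and
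\[
w_n(y,\xi)=|g^{(n)}(y)|\,|\det A_y|^{1/p}\Bigl(\frac{|\xi|}{|A_y^*\xi|}\Bigr)^t,
\qquad f_n(y)=\max_\xi w_n(y,\xi).
\]
This $f_n$ is the function in \eqref{BCbound}. The pressure and the boundary pressure of \cite{BC} give the rates
\[
R_*=\lim_{n\to\infty}\Bigl(\sum_{\bi\in I^n}\sup_{O_\bi}f_n^q\Bigr)^{\frac1{qn}},\qquad
R_\partial=\limsup_{n\to\infty}\Bigl(\sum_{\bi\in I^n:\ \overline{O_\bi}\cap\partial\OO\ne\emptyset}\sup_{O_\bi}f_n^q\Bigr)^{\frac1{qn}}.
\]

\begin{definition}[Isotropic, Cotangent and Linearised Rates]
Set
\[
Z^\iso_n(x)=\Bigl(\sum_{y\in\PP_n(x)}f_n(y)^q\Bigr)^{1/q},\qquad
Z^\ct_n(x)=\max_\xi\Bigl(\sum_{y\in\PP_n(x)}w_n(y,\xi)^q\Bigr)^{1/q}.
\]
Let $w_n(y,D)$ be the Fourier multiplier on $\mathcal T_x$ with symbol $w_n(y,\cdot)$, and let $Z_n^\lin(x)$ be the best constant in
\[
\Bigl\|\sum_{y\in\PP_n(x)}w_n(y,D)F_y\Bigr\|_p\le Z^\lin_n(x)\Bigl(\sum_{y\in\PP_n(x)}\|F_y\|_p^p\Bigr)^{1/p},\qquad F_y\in L_p(\mathcal T_x).
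\]
For $\bullet\in\{\iso,\ct,\lin\}$, put $Z_n^\bullet=\sup_xZ_n^\bullet(x)$ and $R_\bullet=\lim_n(Z_n^\bullet)^{1/n}$.
\end{definition}

The limits exist by submultiplicativity (for $Z^\lin_n$, see \eqref{linform}). Clearly $R_\ct\le R_\iso\le R_*$.

Fix a partition (mod $0$) of $\tM$ into finitely many bi-Lipschitz images of $[0,1]^d$, for instance a smooth triangulation. The images of the dyadic cubes of side $2^{-j}$ are called \emph{$j$-cubes}.

\begin{definition}[Focusing Rate]
For a wall $\Gamma$ and $n\ge0$, set
\[
Z_n^\foc(\Gamma)=\limsup_{j\to\infty}\ \sup_{\epsilon,E,E'}\
\frac{\bigl|\int_{E\cap T^{-n}E'}g^{(n)}|\det DT^n|\,dy\bigr|}{(2^j\epsilon)^t\,|E|^{1/p}\,|E'|^{1/q}},
\]
where $\epsilon>0$, the set $E$ is a union of $j$-cubes, $E'\subset\Gamma_\epsilon$, and both sets have positive volume. Put $R_\foc=\sup_\Gamma\limsup_nZ_n^\foc(\Gamma)^{1/n}$.
\end{definition}

The numerator equals $|\int_{E'}\LL_g^n1_E|$. For $g=|\det DT|^{-1}$ it is just $|E\cap T^{-n}E'|$.

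\subsection{The Essential Spectral Radius (Theorem~\ref{main} and Proposition~\ref{opt})}

\begin{thm}[Essential Spectral Radius]\label{main}
The operator $\LL_g$ is bounded on $\HH^t_p$, and
\begin{equation}\label{exact}
\ress(\LL_g|_{\HH^t_p})=\max\{R_\lin,R_\foc\}.
\end{equation}
Moreover, with $\beta=\min\{1,1/(p-1)\}$,
\begin{gather}
R_\ct\le R_\lin\le R_\ct^{\beta}R_\iso^{1-\beta},\label{linb}\\
R_\foc\le e^{tD^b}R_\ct,\qquad R_\foc\le\max\{R_\ct,\,e^{tD^b}R_\partial\}.\label{focb}
\end{gather}
In particular $R_\ct\le\ress\le e^{tD^b}R_\iso$ for all $p$, and $\ress\le e^{tD^b}R_\ct$ if $p\le2$.
\end{thm}

\begin{remark}[Comparison with Earlier Bounds]
Since $t<1/p$ and $R_\iso\le R_*$, the theorem improves \eqref{BCbound}. The variant of \eqref{BCbound} with weighted complexity, also given in \cite[Thm~2.10]{BC}, is improved in Remark~\ref{weighted}. Thomine's bound \cite{Tho} follows too, because $\#\PP_n(x)$ is at most his complexity at the end $D^e_n$.
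\end{remark}

\begin{prop}[Optimality]\label{opt}
Fix $1<p<\infty$ and $0<t<1/p$.
\begin{enumerate}
\item[(i)] There are a piecewise $C^\infty$ expanding map of a rectangle and a piecewise constant weight with $D^b=\log2$, $R_\ct=R_\iso=R_*>0$, and $\ress=e^{tD^b}R_*$.
\item[(ii)] For each $N\ge2$ there are two piecewise affine expanding maps $T'$, $T''$ of $\mathbb T^2$ with the same constant Lyapunov exponents, a piecewise constant weight, and $R_0>0$, such that both maps have $D^b=0$, $R_\ct=R_0$ and $R_\iso=N^{1/q}R_0$. If $p>2$, then, with $C$ independent of $N$,
\[
\ress\ge\tfrac1{12}N^{1-2/p}R_0\ \text{ for }T',\qquad
\ress\le CN^{1/2-1/p}R_0\ \text{ for }T''.
\]
\end{enumerate}
\end{prop}

By (i), the coefficient $t$ of $D^b$ cannot be lowered, even in \eqref{BCbound}. For $p\le2$, the maps in (ii) have $\ress=R_0\le N^{-1/q}R_*$. For $p>2$ we have $(1-\beta)/q=1-2/p$, so $T'$ shows that $\beta$ cannot be increased. Comparing $T'$ with $T''$ shows that $D^b$, $R_\ct$, $R_\iso$ and the Lyapunov exponents do not determine $\ress$ when $p>2$.

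\subsection{Variational Principle (Theorem~\ref{var} and Corollary~\ref{cor})}
Let $M_*$ be the set of points whose forward orbit stays in $\bigcup_iO_i$. It has full measure in $M$. On the unit cotangent bundle over $M_*$, define
\[
\widehat T(y,\eta)=(Ty,\xi/|\xi|),\qquad \xi=(D_yT^*)^{-1}\eta .
\]
We compactify this system by recording the admissible pasts. Let $I^*$ be the set of finite words, and let $\mathcal W(x)=\{\bi\in I^*\mid x\in T^{|\bi|}O_\bi\}$, a point of the compact space $\{0,1\}^{I^*}$. The \emph{code} of $(y,\eta)$ is the sequence $(y_k,\eta_k,i_k,\mathcal W_k)_{k\ge0}$, where
\[
(y_k,\eta_k)=\widehat T^k(y,\eta),\qquad y_k\in O_{i_k},\qquad \mathcal W_k=\mathcal W(y_k).
\]
Let $X$ be the closure of the set of codes in the product topology, with $(y_k,\eta_k)$ ranging over the unit cotangent bundle of $\tM$. It is compact and metrisable. Let $\sigma$ be the shift on $X$ and $\BB$ the Borel $\sigma$-algebra. Using the branch $i_0$, both $g(y_0)$ and $D_{y_0}T$ extend continuously to $X$. For a probability measure $\mu$ on $X$, set
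\[
\FF(\mu)=H_\mu(i_0\mid\sigma^{-1}\BB),\qquad
\chi(\mu)=-\int\log|(D_{y_0}T^*)^{-1}\eta_0|\,d\mu .
\]
The same formulas apply to $\widehat T$-invariant measures, for which $\FF$ is Ruelle's folding entropy \cite{Ru2}. We write $\Erg$ for the set of ergodic invariant probability measures.

\begin{thm}[Variational Principle]\label{var}
We have
\begin{equation}\label{vareq}
\log R_\ct=\max_{\mu\in\Erg(\sigma)}\Bigl\{\frac{p-1}p\FF(\mu)+\int\log\bigl(|g|\,|\det DT|^{1/p}\bigr)\,d\mu-t\chi(\mu)\Bigr\}.
\end{equation}
If $R_\partial<R_\ct$, the same holds with $\Erg(\widehat T)$ in place of $\Erg(\sigma)$.
\end{thm}

\begin{cor}[Variational Formula for the Essential Spectral Radius]\label{cor}
Assume that $D^b=0$ or that $e^{tD^b}R_\partial\le R_\ct$. Then $\ress(\LL_g|_{\HH^t_p})=R_\lin$. If $p\le2$, then $\log\ress$ equals the right-hand side of \eqref{vareq}. For every $p$, we have $\ress=R_\iso$ if and only if $R_\ct=R_\iso$.
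\end{cor}

\begin{proof}
By \eqref{focb} and \eqref{linb}, $R_\foc\le R_\ct\le R_\lin$. Now apply \eqref{exact}, \eqref{linb} and Theorem~\ref{var}.
\end{proof}

\begin{remark}[Where the Gain Comes From]
In $Z_n^\iso$ each preimage chooses its own worst covector. In $Z_n^\ct$ one covector must serve all preimages. The two agree if $d=1$, if $T$ is conformal, or if $DT$ is constant. The variational bound \cite[Cor.~2.18]{BC} has the form \eqref{vareq}, with the Kolmogorov entropy and the smallest Lyapunov exponent of a $T$-invariant measure. For $\mu\in\Erg(\widehat T)$, the number $\FF(\mu)$ is at most the entropy of the projection of $\mu$ to $M$, and $\chi(\mu)$ is at least its smallest exponent.
\end{remark}

\section{Proof of Theorem~\ref{main} on the Essential Spectral Radius}\label{sec:main}

We write $\LL=\LL_g$ and let it act on $H=H^t_p(\tM)$. As $\LL\varphi$ vanishes off $M$, this does not change the essential spectral radius. Constants $C$ never depend on $n$ or on test functions. Constants $C_n$ may depend on $n$ and on auxiliary choices. The classical multiplier and interpolation theorems we use can be found in \cite[\S\S1.3, 1.4, 6.2]{Gra}.

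\subsection{Sobolev Spaces}
Let $\varphi$ be an $L_p$ function on $\tM$ or on a Euclidean space of dimension $d$. A \emph{gradient} of $\varphi$ is a sequence $(u_l)_{l\in\mathbb Z}$ of nonnegative measurable functions such that, off a null set,
\[
|\varphi(x)-\varphi(x')|\le2^{-lt}\bigl(u_l(x)+u_l(x')\bigr)\quad\text{whenever }d(x,x')\le2^{-l}.
\]
We write $u=(\sum_lu_l^2)^{1/2}$ and $[\varphi]=\inf\|u\|_p$, the infimum being over all gradients. Koskela, Yang and Zhou \cite[Thm~1.2]{KYZ} proved that on Euclidean space
\begin{equation}\label{KYZ}
C^{-1}[\varphi]\le|\varphi|_{t,p}:=\|(-\Delta)^{t/2}\varphi\|_p\le C[\varphi].
\end{equation}
(They impose the condition only for $2^{-l-1}\le d(x,x')<2^{-l}$. Replacing $u_l$ by $\sum_{k\ge l-1}2^{(l-k)t}u_k$ gives our version.)

\begin{lemma}\label{tools}
The following hold, provided that on $\tM$ the radii of the balls are less than a fixed constant.
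\begin{enumerate}
\item[(a)] If $|\chi|\le1$ and $|\chi(x)-\chi(x')|\le(d(x,x')/r)^\alpha$, then every gradient of $\varphi$ satisfies
\[
[\chi\varphi]\le\|1_{\chi\ne0}u\|_p+Cr^{-t}\|1_{\chi\ne0}\varphi\|_p .
\]
\item[(b)] If $\varphi$ vanishes off a ball $B(y,r)$, then $\|\varphi\|_p\le Cr^t[\varphi]$.
\item[(c)] If moreover $\Psi$ is a $2$-bi-Lipschitz map from $B(y,2r)$ into Euclidean $d$-space, then $\varphi\circ\Psi^{-1}$, extended by zero, satisfies $C^{-1}[\varphi]\le[\varphi\circ\Psi^{-1}]\le C[\varphi]$.
\item[(d)] If $\varphi_k$ vanishes off $B(x_k,r_k)$, and no point lies in more than $N$ of the balls $B(x_k,2r_k)$, then $[\sum_k\varphi_k]^p\le CN^{p-1}\sum_k[\varphi_k]^p$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The functions $1_{\chi\ne0}\bigl(u_l+2^{lt}\min\{2,(2^{-l}/r)^\alpha\}|\varphi|\bigr)$ form a gradient of $\chi\varphi$, and $0<t<\alpha$.

(b) For $x\in B(y,r)$ and $x'\in B(y,2r)\setminus B(y,r)$ we have $|\varphi(x)|\le Cr^t(u(x)+u(x'))$. Take the $p$th power and integrate in $x$ and $x'$.

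(c), (d) Let $\varphi$ vanish off $B(y,r)$. Replace $u_l$ by $1_{B(y,2r)}u_l$ if $2^{-l}\le r/4$, and by $2^{lt}|\varphi|$ otherwise. This is a gradient supported in $B(y,2r)$, and by (b) its norm is at most $C\|u\|_p$. Adding such gradients gives (d). For (c), use $2^tu_{l-1}\circ\Psi^{-1}$ if $2^{-l}\le r/4$, and $2^{lt}|\varphi\circ\Psi^{-1}|$ otherwise. The converse inequality is proved in the same way.
\end{proof}

By (a), (c) and a partition of unity, $\|\varphi\|:=\|\varphi\|_p+[\varphi]$ is an equivalent norm on $H$.

\subsection{Toolbox. Comparing the Growth Rates}
By compactness, for each $n$ there is a small $\rho_n>0$ with the following properties, for all $\bi\in I^n$, $y\in O_\bi$ and $x=T^ny$. The inverse of $\tT^n_\bi$ maps $B(x,r)$ into $B(y,r)$ for $r\le\rho_n$, and the \emph{linearising chart}
\[
\Psi_y=A_y^{-1}\circ\exp_x^{-1}\circ\,\tT^n_\bi:B(y,2\rho_n)\to\mathcal T_y
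\]
is $2$-bi-Lipschitz.

At small scales each piece of a wall lies in a $1$-Lipschitz graph. So, if $\Gamma$ has $N$ pieces, there is $r(\Gamma)>0$ such that
\begin{equation}\label{tube}
|\Gamma_\epsilon\cap B(x,r)|\le CN\epsilon r^{d-1}\qquad(x\in\tM,\ \epsilon>0,\ r\le r(\Gamma)),
\end{equation}
with $C$ independent of $\Gamma$. Let $\Gamma^{(n)}$ be the union of $\Gamma$ and of the sets
\[
(\tT^n_\bi)^{-1}\{x\in\Gamma\mid d(x,T^nO_\bi)\le\rho_n/2\},\qquad\bi\in I^n.
\]
It is a wall with at most $2N(\#I)^n$ pieces, and for $y$ in an $n$-cylinder,
\begin{equation}\label{pull}
\delta_\Gamma(T^ny)<\rho_n/2\ \Longrightarrow\ \delta_{\Gamma^{(n)}}(y)\le\delta_\Gamma(T^ny).
\end{equation}

For $\phi_y\in H^t_p(\mathcal T_y)$, put $F_y=|\det A_y|^{-1/p}((-\Delta)^{t/2}\phi_y)\circ A_y^{-1}$. Then $\|F_y\|_p=|\phi_y|_{t,p}$, and $w_n(y,D)F_y=|g^{(n)}(y)|(-\Delta)^{t/2}(\phi_y\circ A_y^{-1})$. Such $F_y$ are dense in $L_p$. Hence $Z_n^\lin(x)$ is also the best constant in
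\begin{equation}\label{linform}
\Bigl|\sum_{y\in\PP_n(x)}|g^{(n)}(y)|\,\phi_y\circ A_y^{-1}\Bigr|_{t,p}\le Z_n^\lin(x)\Bigl(\sum_{y\in\PP_n(x)}|\phi_y|_{t,p}^p\Bigr)^{1/p},
\end{equation}
and it suffices to test $\phi_y\in C_c^\infty(\mathcal T_y)$. The next lemma implies \eqref{linb}.

\begin{lemma}[The Linearised Rate]\label{linlem}
For $0<\beta'<\beta$ there is $C=C(d,t,p,\beta')$ with
\[
Z_n^\ct(x)\le Z_n^\lin(x)\le C\,Z_n^\ct(x)^{\beta'}Z_n^\iso(x)^{1-\beta'}.
\]
\end{lemma}

\begin{proof}
Let $\chi\ne0$ have Fourier transform in $C_c^\infty$. If a symbol $b$ is smooth off $0$ and homogeneous of degree $0$, then for $\xi\neq0$,
\begin{equation}\label{packet}
b(D)(\chi e^{\mathrm i\tau\langle\xi,\cdot\rangle})=b(\xi)\chi e^{\mathrm i\tau\langle\xi,\cdot\rangle}+o(1)\quad\text{in $L_p$, as }\tau\to\infty.
\end{equation}
Testing on $F_y=w_n(y,\xi)^{q-1}\chi e^{\mathrm i\tau\langle\xi,\cdot\rangle}$ gives the first inequality.

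For the second, discard the $y$ with $f_n(y)=0$. Put $Z=Z_n^\iso(x)$, $P_y=f_n(y)^q/Z^q$ and
\[
b_y(\xi)=w_n(y,\xi)/f_n(y)=\nu_n(y)^{-t}|\xi|^t|A_y^*\xi|^{-t}\in(0,1].
\]
Thus $P$ is a probability vector. Consider the operators $S_zG=\sum_yP_y\,b_y^z(D)G_y$. Writing $F_y=P_y^{1/p}G_y$ shows that $Z_n^\lin(x)/Z$ is the norm of $S_1:L_p(P\times\mathrm{Leb})\to L_p$. Let $\theta=2\beta'/q$. Since $\theta/2<\min\{1/p,1/q\}$, there is $p_0\in(1,\infty)$ with $1/p=(1-\theta)/p_0+\theta/2$.

By Mikhlin's theorem, $|\xi|^{\mathrm i\tau}$ is an $L_{p_0}$ multiplier of norm at most $C(1+|\tau|)^d$. Multiplier norms are invariant under linear changes of variable. So for $\operatorname{Re}z=0$ the $L_{p_0}$ norm of $S_z$ is at most $C(1+|z|)^{2d}$, whatever the matrices $A_y$ are. For $\operatorname{Re}z=1/\theta$, Plancherel's theorem and the Cauchy--Schwarz inequality bound the $L_2$ norm of $S_z$ by
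\[
\sup_\xi\Bigl(\sum_yP_yb_y(\xi)^{2/\theta}\Bigr)^{1/2}\le\sup_\xi\Bigl(\sum_yP_yb_y(\xi)^{q}\Bigr)^{1/2}=(Z_n^\ct(x)/Z)^{q/2}.
\]
Stein's interpolation theorem for analytic families gives $\|S_1\|\le C(Z_n^\ct(x)/Z)^{\beta'}$.
\end{proof}

\begin{lemma}[The Focusing Rate]\label{foclem}
For each wall $\Gamma$ there is $C$ such that, for all $n\ge1$ and all positive numbers $(v_\bi)_{\bi\in I^n}$,
\[
Z_n^\foc(\Gamma)\le C\Bigl(\max_z\sum_{\bi:\ z\in\overline{O_\bi}}v_\bi\Bigr)^tZ(v),\qquad
Z(v)=\sup_{x,\xi}\Bigl(\sum_{y\in\PP_n(x)}v_{\bi(y)}^{-tq}\,w_n(y,\xi)^q\Bigr)^{1/q},
\]
where $y\in O_{\bi(y)}$.
\end{lemma}

\begin{proof}
The left-hand side is subadditive in $\Gamma$. So we may assume that $\Gamma\subset\{\Phi=0\}$, where $\Phi$ is $C^1$ with $1\le|d\Phi|\le2$ on some $\Gamma_{2\epsilon_0}$. Since $\LL$ is bounded on $L_p$, the values $\epsilon\ge\epsilon_0$ contribute nothing as $j\to\infty$. Let $\epsilon<\epsilon_0$.

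For $x\in\Gamma_\epsilon$ and $y\in\PP_n(x)$, put $\Lambda(y)=|A_y^*d_x\Phi|\ge1$. Then
\[
|g^{(n)}(y)|\le w_n(y,d_x\Phi)\,\Lambda(y)^t\,|\det A_y|^{-1/p}.
\]
The covector $d_x\Phi$ is the same for all $y$. So H\"older's inequality and a change of variables give
\begin{equation}\label{foc1}
\int_{\Gamma_\epsilon}|\LL^n1_E|^p\le Z(v)^p\sum_\bi v_\bi^{tp}\int_{E\cap O_\bi\cap T^{-n}\Gamma_\epsilon}\Lambda^{tp}.
\end{equation}

Let $Q\subset E$ be a $j$-cube, with $j$ large depending on $n$. Put $Q_\bi=Q\cap O_\bi\cap T^{-n}\Gamma_\epsilon$ and $\pi_\bi=|Q_\bi|/|Q|$. If $\pi_\bi>0$, the function $\Phi\circ\tT^n_\bi$ is defined on a ball of radius $C2^{-j}$ containing $Q$, and its differential is nearly constant there. On $Q_\bi$ this function has modulus at most $2\epsilon$, and its differential has norm $\Lambda$. Hence $\pi_\bi\Lambda\le C2^j\epsilon$ on $Q_\bi$. As $\sum_\bi\pi_\bi\le1$ and $tp<1$, the cube $Q$ contributes to the sum in \eqref{foc1} at most
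\[
C(2^j\epsilon)^{tp}|Q|\sum_\bi v_\bi^{tp}\pi_\bi^{1-tp}\le C(2^j\epsilon)^{tp}|Q|\Bigl(\sum_{\bi:\ \pi_\bi>0}v_\bi\Bigr)^{tp}.
\]
For large $j$, the compact sets $\overline{O_\bi}$ which meet a given $j$-cube have a common point. Sum over $Q$, and use $|\int_{E'}\LL^n1_E|\le|E'|^{1/q}\|\LL^n1_E\|_{L_p(\Gamma_\epsilon)}$.
\end{proof}

\begin{proof}[Proof of \eqref{focb}]
The choice $v_\bi=1$ gives the first bound. For the second, let $v_\bi=1/D(\bi)$, where
\[
D(\bi)=\max_{z\in\overline{O_\bi}}\#\{\bj\in I^n\mid z\in\overline{O_\bj}\}.
\]
The maximum in Lemma~\ref{foclem} is then at most $1$. Suppose that $D(\bi)>1$ is attained at $z$. Let $k$ be the first position at which the words $\bj$ with $z\in\overline{O_\bj}$ do not all agree. The image of $z$ under their common first $k$ branches lies in $\partial\OO$ and in the closure of each $O_{(j_k,\dots,j_{n-1})}$. In particular $D(\bi)\le D^b_{n-k}$. Grouping the preimages by $k$ and by $T^ky$, we get, with $Z_0^\ct=1$,
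\[
Z(v)^q\le(Z_n^\ct)^q+\sum_{k<n}(Z_k^\ct)^q(D^b_{n-k})^{tq}\sum_{\bj\in I^{n-k}:\ \overline{O_\bj}\cap\partial\OO\ne\emptyset}\sup_{O_\bj}f_{n-k}^q .
\]
This gives the second bound.
\end{proof}

\begin{remark}[Weighted Complexity]\label{weighted}
Let $0\le s\le t$ and $v_\bi=\sup_{O_\bi}\nu_n^{s/t}$, and let $R_\iso(t-s)$ be $R_\iso$ with $t-s$ in place of $t$. The number
\[
R_\iso(t-s)\cdot\limsup_{n\to\infty}\Bigl(\max_z\sum_{\bi:\ z\in\overline{O_\bi}}v_\bi\Bigr)^{t/n}
\]
bounds $R_\foc$ by Lemma~\ref{foclem}, and it bounds $R_\iso$ trivially. So it bounds $\ress$. Since $tp<1$ and $\nu_n\le1$, we have $(\sum v_\bi)^t\le(\sum\sup_{O_\bi}\nu_n^s)^{1/p}$. Thus this number is at most the bound $R^{t,p}_{*,s}(g)$ of \cite[Thm~2.10]{BC}.
\end{remark}

\subsection{A Lasota--Yorke Inequality with a Hardy Term}

\begin{prop}[Lasota--Yorke Bound]\label{LY}
There is $C_0$ such that, for all $n\ge1$ and $Z>Z_n^\lin$, there are a wall $\Gamma$ and a constant $C_n$ with
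\[
\|\LL^n\varphi\|\le C_0Z\|\varphi\|+C_n\|\delta_\Gamma^{-t}\varphi\|_p,\qquad\varphi\in H.
\]
\end{prop}

\begin{proof}
The set $\Sigma=\bigcup_{\bi\in I^n}\partial(T^nO_\bi)$ is a wall. Put $\Gamma=\Sigma^{(n)}$. Choose $\eta>0$ so small that \eqref{linform} holds for all $x$, with constant $Z$, when $|g^{(n)}(y)|$ is replaced by $a_y=|g^{(n)}(y)|+\eta$. This is possible because, for fixed $n$, the maps $\phi\mapsto\phi\circ A_y^{-1}$ are uniformly bounded. Then choose $r_*<\rho_n/4$ so small that $|g^{(n)}|\le a_y$ on $O_{\bi(y)}\cap B(y,r_*)$ for all $y$.

Take a Whitney cover of $\tM\setminus\Sigma$ by balls $B_k=B(x_k,r_k)$, with $r_k=\min\{r_*,\delta_\Sigma(x_k)\}/10$, and a subordinate partition of unity $(\chi_k)$ with Lipschitz constants $C/r_k$. The overlap of the doubled balls is bounded in terms of $\tM$ only. Each $B_k$ is either contained in or disjoint from each $T^nO_\bi$. For $y\in\PP_n(x_k)$, set
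\[
\chi_{k,y}=1_{O_{\bi(y)}}\cdot(\chi_k\circ T^n)\cdot g^{(n)}/a_y .
\]
This function has compact support in $O_{\bi(y)}\cap B(y,r_k)$. Its modulus is at most $1$, and its $\alpha$-H\"older constant is at most $C_nr_k^{-\alpha}$. The overlap of the sets $U_{k,y}=\{\chi_{k,y}\ne0\}$ is at most that of the $B_k$. Moreover $\delta_\Gamma\le C_nr_k$ on $U_{k,y}$. This follows from \eqref{pull} if $r_k<r_*/10$, and is trivial otherwise.

By the definition of $\Psi_y$,
\[
(\chi_k\LL^n\varphi)\circ\exp_{x_k}=\sum_{y\in\PP_n(x_k)}a_y\,\bigl((\chi_{k,y}\varphi)\circ\Psi_y^{-1}\bigr)\circ A_y^{-1}.
\]
Let $(u_l)$ be a gradient of $\varphi$. The choice of $\eta$, together with \eqref{KYZ} and Lemma~\ref{tools}(c),(a), gives
\[
[\chi_k\LL^n\varphi]^p\le CZ^p\sum_y[\chi_{k,y}\varphi]^p\le\sum_y\int_{U_{k,y}}\bigl(CZ^pu^p+C_n\delta_\Gamma^{-tp}|\varphi|^p\bigr).
\]
Sum over $k$ using Lemma~\ref{tools}(d). Finally, $\|\LL^n\varphi\|_p\le C_n\|\delta_\Gamma^{-t}\varphi\|_p$.
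\end{proof}

The term $\|\delta_\Gamma^{-t}\varphi\|_p$ scales like $\|\varphi\|$, so it is not compact. The next result controls it along the whole orbit of $\varphi$, which makes the size of $C_n$ irrelevant.

\begin{prop}[Hardy Inequality for the Iterates]\label{hardy}
For each wall $\Gamma$ and each $\rho>R_\foc$, there are $C$ and $(C_n)$ such that
\[
\|\delta_\Gamma^{-t}\LL^n\varphi\|_p\le C\rho^n\|\varphi\|+C_n\|\varphi\|_p,\qquad\varphi\in H,\ n\ge0.
\]
\end{prop}

\begin{proof}
Fix $n$, and let $J=J(n)$ be large. Below, $K$ denotes large constants independent of $n$.

\emph{Step I: One scale.} Let $V_j\subset L_p$ be the space of functions which are constant on $j$-cubes. For $m\in\mathbb Z$, set
\[
B_m=\sup_{j\ge J}\ 2^{mt}\,\bigl\|1_{\Gamma_{2^{-j-m}}}\LL^n\bigr\|_{V_j\to L_p}.
\]
We claim that
\begin{equation}\label{sumB}
\sum_{m\in\mathbb Z}(1+n+|m|)B_m\le C\rho^n .
\end{equation}
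The norms of $\LL^n$ on $L_1$, $L_p$ and $L_\infty$ are at most $K^n$. For $m>0$, by \eqref{pull} and \eqref{tube}, the set $T^{-n}\Gamma_{2^{-j-m}}$ fills a proportion at most $K^{n+1}2^{-m}$ of each $j$-cube. Hence, with $\kappa=\min\{t,1/p-t\}>0$,
\begin{equation}\label{crude}
B_m\le K^{n+1}2^{-\kappa|m|},\qquad m\in\mathbb Z.
\end{equation}
In particular each $Z_n^\foc(\Gamma)$ is finite. Let $R_\foc<\bar\rho<\rho$. If $E$ is a union of $j$-cubes with $j\ge J$, and $E'\subset\Gamma_{2^{-j-m}}$, then
\[
\Bigl|\int_{E'}\LL^n1_E\Bigr|\le\min\bigl\{C\bar\rho^{\,n}2^{-mt}|E|^{1/p}|E'|^{1/q},\ K^n|E|,\ K^n|E'|\bigr\}.
\]
Let $0<\gamma<1$. Taking geometric means shows that the operator in the definition of $B_m$ is of restricted weak type at the two exponents with reciprocals $(1-\gamma)/p$ and $(1-\gamma)/p+\gamma$, with constant $C(\bar\rho^{\,n}2^{-mt})^{1-\gamma}K^{\gamma n}$. These exponents lie on either side of $p$. The Marcinkiewicz interpolation theorem for restricted weak types gives
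\begin{equation}\label{fine}
B_m\le C_\gamma\,2^{\gamma|m|}(\bar\rho^{\,1-\gamma}K^\gamma)^n .
\end{equation}
Choose $A>0$ with $K2^{-\kappa A}<\rho$, and then $\gamma$ with $2^{\gamma A}\bar\rho^{\,1-\gamma}K^\gamma<\rho$. Using \eqref{crude} for $|m|>An$ and \eqref{fine} for $|m|\le An$ proves \eqref{sumB}.

\emph{Step II: Summing the scales.} We use a dyadic Carleson embedding argument. Let $\mathbb E_j$ denote averaging over $j$-cubes. Put $\varphi_j=(\mathbb E_j-\mathbb E_{j-1})\varphi$ and $\varphi^*=\sup_{j>J}2^{jt}|\varphi_j|$. For any gradient of $\varphi$ we have $2^{jt}|\varphi_j|\le C\,\mathbb E_{j-1}u$. So $\|\varphi^*\|_p\le C[\varphi]$ by Doob's maximal inequality. For a $j$-cube $Q$, let $a_Q$ be the value of $2^{jt}|\varphi_j|$ on $Q$.

Let $\CC_m$ be the family of all $j$-cubes, $j>J$, which meet $T^{-n}\Gamma_{2^{-j-m}}$ in positive measure. Consider a $j_0$-cube $Q_0$ with $j_0>J$. For $j\ge j_0+|m|$, the $j$-cubes of $\CC_m$ lie within $C2^{|m|-j}$ of $\Gamma^{(n)}$, by \eqref{pull}. By \eqref{tube}, they fill a proportion at most $K^{n+1}2^{|m|+j_0-j}$ of $Q_0$. For every $j$ this proportion is also at most $1$. Therefore
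\[
\sum_{Q\in\CC_m,\ Q\subset Q_0}|Q|\le C(1+n+|m|)|Q_0|.
\]
Apply this to the maximal cubes $Q_0$ of generation greater than $J$ with $a_{Q_0}>s$. They partition $\{\varphi^*>s\}$. Integrating against $ps^{p-1}ds$ gives
\begin{equation}\label{carl}
\sum_{Q\in\CC_m}a_Q^p|Q|\le C(1+n+|m|)\|\varphi^*\|_p^p .
\end{equation}

Let $W_l=\{2^{-l-1}\le\delta_\Gamma<2^{-l}\}$. Almost everywhere,
\[
\delta_\Gamma^{-t}|\LL^n(\varphi-\mathbb E_J\varphi)|\le2\sum_{m\in\mathbb Z}\sum_{j>J}2^{(j+m)t}1_{W_{j+m}}|\LL^n\varphi_j| .
\]
For fixed $m$ the sets $W_{j+m}$ are disjoint, and only the values of $\varphi_j$ on the $j$-cubes of $\CC_m$ matter. So the inner sum has $L_p$ norm at most $B_m(\sum_{Q\in\CC_m}a_Q^p|Q|)^{1/p}$. By \eqref{carl} and \eqref{sumB}, the total is at most $C\rho^n[\varphi]$. Finally,
\[
\|\delta_\Gamma^{-t}\LL^n\mathbb E_J\varphi\|_p\le2^{Jt+1}\sum_mB_m\|\varphi\|_p\le C_n\|\varphi\|_p.\qedhere
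\]
\end{proof}

\subsection{Proof of Theorem~\ref{main}}
We have proved \eqref{linb} and \eqref{focb}, so $R_\foc<\infty$. The case $n=0$ of Proposition~\ref{hardy} is Hardy's inequality
\begin{equation}\label{H0}
\|\delta_\Gamma^{-t}\varphi\|_p\le C_\Gamma\|\varphi\|.
\end{equation}
With Proposition~\ref{LY}, it shows that $\LL$ is bounded on $H$. It remains to prove \eqref{exact}.

\emph{Upper bound.} Let $\rho>\max\{R_\lin,R_\foc\}$. Fix $n$ with $C_0Z_n^\lin<\rho^n$, and apply Proposition~\ref{LY} with $Z=\rho^n/C_0$. Iterating, and then using Proposition~\ref{hardy}, we obtain for all $k\ge1$
\begin{align*}
\|\LL^{kn}\varphi\|&\le\rho^{kn}\|\varphi\|+C_n\sum_{i<k}\rho^{(k-1-i)n}\|\delta_\Gamma^{-t}\LL^{in}\varphi\|_p\\
&\le C'k\rho^{kn}\|\varphi\|+C'_k\|\varphi\|_p ,
\end{align*}
with $C'$ independent of $k$. The inclusion $H\subset L_p$ is compact. By Hennion's theorem \cite{Hen}, $\ress(\LL^n)\le\liminf_k(C'k\rho^{kn})^{1/k}$. Thus $\ress(\LL)\le\rho$.

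\emph{Lower bounds.} Let $e_n$ be the distance from $\LL^n$ to the compact operators on $H$, so that $e_n^{1/n}\to\ress(\LL)$. As $H$ is reflexive, a bounded sequence $(\varphi_k)$ in $H$ which tends to $0$ in $L_p$ is weakly null. For such a sequence,
\begin{equation}\label{weak}
\limsup_k\|\LL^n\varphi_k\|\le e_n\limsup_k\|\varphi_k\|.
\end{equation}

Let $E$ be a union of $j$-cubes, and let $E_l$ be the set of its points within $2^{-l}$ of its complement. Then $|E_l|\le C\min\{1,2^{j-l}\}|E|$, and $(2^{lt}1_{E_l})_l$ is a gradient of $1_E$. Since $0<t<1/p$, the function $\varphi=2^{-jt}|E|^{-1/p}1_E$ satisfies $\|\varphi\|\le C$, and $\|\varphi\|_p=2^{-jt}$. For $E'\subset\Gamma_\epsilon$, \eqref{H0} gives
\[
\epsilon^{-t}|E'|^{-1/q}\Bigl|\int_{E'}\LL^n\varphi\Bigr|\le C_\Gamma\|\LL^n\varphi\|.
\]
By \eqref{weak}, $Z_n^\foc(\Gamma)\le CC_\Gamma e_n$. Hence $R_\foc\le\ress(\LL)$.

Next fix $n$ and $x$, and take $\phi_y\in C_c^\infty(\mathcal T_y)$ for each $y\in\PP_n(x)$ with $g^{(n)}(y)\ne0$. For small $s>0$, put
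\[
\varphi_s=s^{t-d/p}\sum_y\frac{|g^{(n)}(y)|}{g^{(n)}}\,\phi_y(s^{-1}\Psi_y).
\]
The dilation $\phi\mapsto s^{t-d/p}\phi(\cdot/s)$ preserves $|\cdot|_{t,p}$ and multiplies the $L_p$ norm by $s^t$. Near $y$, the quotient $|g^{(n)}(y)|/g^{(n)}$ agrees with a H\"older function bounded by $2$. So $\varphi_s\to0$ in $L_p$, and Lemma~\ref{tools} gives $\limsup_{s\to0}\|\varphi_s\|^p\le C\sum_y|\phi_y|^p_{t,p}$. On the other hand, $(\LL^n\varphi_s)\circ\exp_x$ is exactly the dilate of $\sum_y|g^{(n)}(y)|\phi_y\circ A_y^{-1}$. By \eqref{linform} and \eqref{weak}, $Z_n^\lin(x)\le Ce_n$. Hence $R_\lin\le\ress(\LL)$. \qed

\section{Proof of Theorem~\ref{var} on the Variational Principle}\label{sec:var}

The first two steps follow Misiurewicz's proof of the classical variational principle. See \cite{ABL} for variational principles for general positive transfer operators. The third step is the boundary argument of \cite{BuS,BC}.

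Let $w=|g|\,|\det DT|^{1/p}|(D_{y_0}T^*)^{-1}\eta_0|^t$, a continuous function on $X$. For a probability measure $\mu$ on $X$, put $\mathcal E(\mu)=\FF(\mu)+q\int\log w\,d\mu$. We must show that the maximum of $\mathcal E$ on $\Erg(\sigma)$ is $q\log R_\ct$. On codes we have $\prod_{k<n}w\circ\sigma^k=w_n(y_0,\eta_n)$.

\emph{Step I: Upper bound.} Let $\omega\in X$ and $\bj\in\mathcal W_n\cap I^n$. Then $y_n\in\overline{T^nO_\bj}$. Let $W_\bj$ be the value at $(y_n,\eta_n)$ of the continuous extension of $(x,\xi)\mapsto w_n((\tT^n_\bj)^{-1}x,\xi)^q$ from $T^nO_\bj$. Set $W_\bj=0$ for the other $\bj\in I^n$. These numbers depend only on $\sigma^n\omega$. Approximating $\omega$ by codes, we see that
\[
\sum_{\bj\in I^n}W_\bj\le(Z_n^\ct)^q,\qquad W_{(i_0,\dots,i_{n-1})}=\prod_{k<n}w(\sigma^k\omega)^q .
\]
Let $\mu$ be invariant. Jensen's inequality, applied conditionally on $\sigma^{-n}\BB$, gives
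\[
H_\mu(i_0,\dots,i_{n-1}\mid\sigma^{-n}\BB)+nq\int\log w\,d\mu\le q\log Z_n^\ct .
\]
By the chain rule, the first term is at least $\sum_{k<n}H_\mu(i_k\mid\sigma^{-k-1}\BB)=n\FF(\mu)$. Thus $\mathcal E(\mu)\le q\log R_\ct$.

\emph{Step II: A maximising measure.} We may assume $R_\ct>0$. The sum $\sum_{y\in\PP_n(x)}w_n(y,\xi)^q$ is lower semicontinuous in $(x,\xi)$ and vanishes for $x\notin M$. So it takes a value $S_n\ge(Z_n^\ct)^q/2$ at some $(x,\xi)$ with $x\in M_*$ and $|\xi|=1$. Let $\mu_n$ give mass $w_n(y,\xi)^q/S_n$ to the code of each $(y,\eta)\in\widehat T^{-n}(x,\xi)$. On this finite set, $\sigma^{k+1}\omega$ and $(i_{k+1},\dots,i_{n-1})$ determine each other. Hence
\[
\log S_n=H_{\mu_n}(i_0,\dots,i_{n-1})+q\sum_{k<n}\int\log w\circ\sigma^k\,d\mu_n=\sum_{k<n}\mathcal E(\sigma^k_*\mu_n).
\]
We have $\FF(\mu)=\inf_P\int-\log P_{i_0}(\sigma\omega)\,d\mu(\omega)$, where $P$ ranges over the continuous maps from $X$ to the positive probability vectors on $I$. So $\mathcal E$ is concave and upper semicontinuous. Any limit point $\mu$ of $\frac1n\sum_{k<n}\sigma_*^k\mu_n$ is therefore an invariant measure with $\mathcal E(\mu)\ge q\log R_\ct$. Invariant sets belong to $\sigma^{-1}\BB$, so $\mathcal E(\mu)$ is the average of $\mathcal E$ over the ergodic components of $\mu$. By Step I, almost every component is maximising. This proves \eqref{vareq}.

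\emph{Step III: The boundary.} Assume $R_\partial<R_\ct$, and let $\mu\in\Erg(\sigma)$ be maximising. Let $h\ge\FF(\mu)$ be the entropy of the process $(i_k)$. Suppose that $\mu(y_0\in\partial\OO)>0$, and let $\epsilon>0$. By the Shannon--McMillan--Breiman and Birkhoff theorems, for large $n$ there are at least $e^{n(h-\epsilon)}$ words $\bi\in I^n$ which begin some $\omega$ with
\[
y_0\in\partial\OO,\qquad \sum_{k<n}\log w(\sigma^k\omega)\ge n\Bigl(\int\log w\,d\mu-\epsilon\Bigr).
\]
For these words, $y_0\in\overline{O_\bi}$ and $\sup_{O_\bi}f_n\ge\prod_{k<n}w(\sigma^k\omega)$. Hence $\mathcal E(\mu)\le q\log R_\partial$, a contradiction.

So almost surely $y_k\in O_{i_k}$ for all $k$, and the law $\hat\mu$ of $(y_0,\eta_0)$ belongs to $\Erg(\widehat T)$. Conditioning on less gives $\FF(\hat\mu)\ge\FF(\mu)$, while the integrals are unchanged. Conversely, coding maps $\Erg(\widehat T)$ into $\Erg(\sigma)$ and preserves all the terms of \eqref{vareq}. \qed

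\section{Proof of Proposition~\ref{opt} on Optimality}\label{sec:ex}

\subsection{The Coefficient of the Complexity}
We cut and stack thin strips, as in \cite{Ts1,Buz}. Let $M=[0,1]\times[-1,1]$, inside a large flat torus with its usual dyadic squares. Choose $a_k>0$ with $4^{k+2}a_k<a_{k-1}$. Choose a $C^\infty$ function $h:\mathbb R\to[0,1/4]$ with $0\le h'\le1$, which vanishes exactly on $(-\infty,0]$ and equals a constant $c_k$ on each $[a_k,4^{k+1}a_k]$. One can take for $h'$ a sum of rapidly decreasing bumps placed between these intervals. Since $h$ is flat at $0$, we have $c_k/a_k\to0$. For $i=0,1$, set
\[
O_i=\{0<x_1<\tfrac14,\ ih(x_1)<2x_2<(i+1)h(x_1)\},\qquad T|_{O_i}(x)=(4x_1,\,2x_2-ih(x_1)).
\]
Cut the rest of $M$ along the half-integer grid, and there let $Tx=2x\bmod\mathbb Z^2$, with values in $[0,1]\times[-1,0]$. Let $g=1_{O_0\cup O_1}$.

An $n$-cylinder is determined by an initial word in $\{0,1\}^k$, with $k\le n$, and, if $k<n$, by the dyadic square of side $2^{k-n}$ containing its image under $T^k$. So $D_n^b\le4\sum_{k\le n}2^k$, and $D^b\le\log2$. The function $f_n$ vanishes outside $2^n$ cylinders, on which $\det DT^n=8^n$ and $\nu_n\le C2^{-n}$. Hence
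\[
R_*\le2^{1/q}8^{1/p}2^{-t}=2^{1-t}4^{1/p}.
\]

Fix $n$, and let $k\ge n$ be large. Take a dyadic square $E$ of side $2^{-j}\in[c_k,2c_k)$ with its lower edge in $[a_k,4a_k]\times\{0\}$. On $E\cap\{x_2<c_k\}$ we have $T^nx=(4^nx_1,\,2^nx_2\bmod c_k)$ almost everywhere. The image rectangle $E'$ lies within $\epsilon=c_k$ of $\Gamma=[0,1]\times\{0\}$. It satisfies $|E'|\ge4^n|E|/2$, and $\LL_g^n1_E\ge2^n$ almost everywhere on it. Thus $Z_n^\foc(\Gamma)\ge2^n4^{n/p}/4$. By \eqref{focb},
\[
2\cdot4^{1/p}\le R_\foc\le e^{tD^b}R_\ct\le2^tR_*\le2\cdot4^{1/p}.
\]
These are therefore equalities. As $R_\lin\le R_*$, Theorem~\ref{main} gives (i). \qed

\subsection{Arithmetic and Lacunary Slopes}
Let $s_0,\dots,s_{N-1}\in[0,1]$ be distinct, and let $L$ be a large multiple of $6N$. Let $\psi:\mathbb T\to\mathbb R$ be continuous, with slope $2Ls_i$ on $[\frac i{2L},\frac{i+1}{2L}]$ for $i<N$, and affine on the remaining arc. Set
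\[
T(x)=(2x_1+\psi(x_2),\,2Lx_2),\qquad g=1_{\{0<x_2<N/(2L)\}}.
\]
This map is piecewise expanding for the grid of side $1/(4L)$, with Lyapunov exponents $\log2$ and $\log2L$. It is a piecewise affine local homeomorphism. So near any point, $T^{-k}\partial\OO$ consists of at most four rays issuing from that point. Hence $D_n^b\le4n$. Thus $D^b=0$, and $\ress=R_\lin$ by Corollary~\ref{cor}.

Put $R_0=2^{1/q}(4L)^{1/p}2^{-t}$. The points of $\PP_n(x)$ where $g^{(n)}\ne0$ are labelled by the word $\bi\in\{0,\dots,N-1\}^n$ of the horizontal strips they visit. Each word labels at most $2^n$ points, and exactly $2^n$ for almost every $x$. For such a point $y$,
\[
w_n(y,\xi)=2^{-n/q}R_0^n\,b_\bi(\xi),\qquad
b_\bi(\xi)=\frac{|\xi|^t}{|(\xi_1,L^n(\xi_2+s_\bi\xi_1))|^t},\qquad
s_\bi=\sum_{k<n}s_{i_k}L^{k+1-n}.
\]
Since $s_\bi\in[0,2]$, we have $1\le\max b_\bi\le C$. So $R_\iso=N^{1/q}R_0$ and $R_\ct\ge R_0$.

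Given a unit covector $\xi$, let $\bj$ minimise $|\xi_2+s_\bj\xi_1|$. Suppose that the longest common suffix of $\bi\neq\bj$ and $\bj$ has length $k$. For large $L$ we have $|s_\bi-s_\bj|\ge cL^{-k}$, with $c>0$ independent of $n$. Treating the cases $|\xi_1|\le1/4$ and $|\xi_1|>1/4$ separately gives $|\xi_2+s_\bi\xi_1|\ge c'L^{-k}$. Hence $\sum_\bi b_\bi(\xi)^q\le C\sum_{k\le n}(NL^{-tq})^{n-k}$. This is bounded if $L^{tq}>N$, so $R_\ct=R_0$.

We take $s_i=i/N$ for $T'$ and $s_i=4^{-i}$ for $T''$, with the same $L$. Assume $p>2$.

\emph{The map $T'$.} For each preimage labelled $\bi$, take $F_y=\chi e^{\mathrm i\tau\langle\xi_\bi,\cdot\rangle}/b_\bi(\xi_\bi)$, with $\xi_\bi=(-1,s_\bi)$ and $\chi$ as in \eqref{packet}. Note that $b_\bi(\xi_\bi)\ge1$. Letting $\tau\to\infty$, we get
\[
Z_n^\lin\ge R_0^nN^{-n/p}\Bigl(\int_0^1\prod_{k<n}\Bigl|\sum_{l<N}e^{2\pi\mathrm i\,lL^k\vartheta}\Bigr|^pd\vartheta\Bigr)^{1/p}.
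\]
Each inner sum has modulus at least $N/2$ if the first $n$ digits of $\vartheta$ in base $L$ are less than $L/(6N)$. This happens on a set of measure $(6N)^{-n}$. Therefore $R_\lin\ge N^{1-2/p}R_0/12$.

\emph{The map $T''$.} We use the classical square function estimate for lacunary sectors (cf.\ \cite{NSW}). Let $\zeta\in C_c^\infty((1/2,2))$ equal $1$ near $1$, and put $\zeta_i(\xi)=\zeta(-\xi_2/(s_i\xi_1))$. By the Marcinkiewicz multiplier theorem, the symbols $\sum_i\pm\zeta_i$ are $L_q$ multipliers, uniformly in $N$ and in the signs. Khintchine's inequality and duality give
\[
\Bigl\|\sum_i\zeta_i(D)G_i\Bigr\|_p\le C\Bigl\|\Bigl(\sum_i|G_i|^2\Bigr)^{1/2}\Bigr\|_p\le CN^{\frac12-\frac1p}\Bigl(\sum_i\|G_i\|_p^p\Bigr)^{1/p}.
\]
Take $n=1$ and $G_i=b_i(D)F_i$. The proof of Lemma~\ref{linlem}, applied to a single matrix, bounds $b_i(D)$ on $L_p$ independently of $N$ and $L$. For fixed $N$, the symbol $(1-\zeta_i)b_i$ is $O(L^{-t})$ in every $C^k$ norm on the unit circle, so its multiplier norm tends to $0$ as $L\to\infty$. For large $L$ we conclude that
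\[
R_\lin\le Z_1^\lin\le CN^{1/2-1/p}R_0 .
\]
This proves (ii). \qed

\begin{remark}[The Spectral Radius]
It is conjectured in \cite[Remark~2.14]{BC} that, for $g\ge0$, the spectral radius on $\HH^t_p$ equals $\exp P^*_{\mathrm{top}}(\log g)$ whenever $\ress$ is smaller than this number. This needs a further hypothesis, because cylinders can outnumber preimages. On $[0,1]^3$, let
\[
Tx=(4x_1,\ 8x_2-4ix_1,\ 2x_3+2ix_1)
\]
on $O_i=\{0<x_1<\frac14,\ ix_1<2x_2<(i+1)x_1,\ 0<x_3<x_1\}$, for $i=0,1$. Let $Tx=2x\bmod1$ elsewhere, and $g=1_{O_0\cup O_1}$. The ratio $x_2/x_1$ is doubled modulo $1$, so all words in $\{0,1\}^n$ occur and $P^*_{\mathrm{top}}(\log g)=\log2$. But $T$ is injective on $O_0\cup O_1$, so $R_\iso$ and $\|\LL_g\|_{L_p}$ are at most $64^{1/p}$. By Theorem~\ref{main}, the spectral radius on $\HH^t_p$ is at most $(64e^{D^b})^{1/p}$. This is less than $2$ for large $p$.
\end{remark}

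\end{document}
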